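\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\scol}{\mathrm{scol}}
\newcommand{\wcol}{\mathrm{wcol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\setlist{itemsep=0.1em, topsep=0.1em}

\title{Strong colouring numbers of graphs without complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for large $t$, the maximum strong $r$-colouring number of a $K_t$-minor-free graph is
\[
	r \cdot t^{2r/(r+1)}
\]
up to a factor which is polylogarithmic in $t$ and independent of $r$. For fixed $r \ge 2$ the known lower and upper bounds were linear and quadratic in $t$, respectively. We also show that the corresponding maximum for graphs of Euler genus $g$ is $r \cdot g^{r/(r+1)}$, up to a factor polylogarithmic in $g$.
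\end{abstract}

\section{Introduction}

Let $\prec$ be a linear order on the vertices of a graph $G$. We say that a vertex $u$ is \emph{strongly $r$-reachable} from a vertex $v$ if $u \preceq v$ and there is a path of length at most $r$ from $v$ to $u$ whose internal vertices all come after $v$. The \emph{strong $r$-colouring number} of $G$, denoted by $\scol_r(G)$, is the smallest $k$ for which there is an order such that at most $k$ vertices are strongly $r$-reachable from each vertex.

These parameters were introduced by Kierstead and Yang \cite{KY}. They interpolate between degeneracy and treewidth, which are equal to $\scol_1(G) - 1$ and $\scol_\infty(G) - 1$. The case $r = 2$ is closely related to the arrangeability of Chen and Schelp \cite{CS} and is used to bound Ramsey numbers, as well as acyclic and game chromatic numbers. Taken together, strong colouring numbers characterise classes of bounded expansion (Zhu \cite{Zhu}). We refer to the survey \cite{survey} for more applications, and to \cite{shallow} for recent work on the connection with shallow minors.

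Let $f_r(t)$ denote the maximum of $\scol_r(G)$ over all $K_t$-minor-free graphs $G$. For $r = 1$ this is the classical extremal problem for complete minors, and the answer is $f_1(t) = \Theta(t \sqrt{\log t})$ by the work of Kostochka \cite{Kostochka} and Thomason \cite{Thomason}.\footnote{Logarithms are natural unless a base is given.} The first bounds for general $r$ were at least exponential in $r$ \cite{Grohe,Zhu}. Adapting a pursuit strategy of Andreae \cite{Andreae}, van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz \cite{HOQRS} improved them to
\begin{equation} \label{eq:quadratic}
	f_r(t) \le \binom{t-1}{2} (2r+1).
\end{equation}
They observed that grids make the linear dependence on $r$ necessary. In terms of $t$, however, the lower bound recorded in \cite{HOQRS} is only $t - 1$. As far as we know, the growth of $f_r(t)$ in $t$ has remained undetermined for every $r \ge 2$, and no subquadratic upper bound was known. Our main result closes this gap up to logarithmic factors, for all $r$ simultaneously.

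\begin{theorem} \label{thm:main}
	There exist $C, t_0 > 0$ such that for all integers $r \ge 1$ and $t \ge t_0$ we have
	\[
		\frac{r \, t^{2r/(r+1)}}{C \log t} \le f_r(t) \le r \, t^{2r/(r+1)} (\log t)^C.
	\]
\end{theorem}

For example, $f_2(t) = t^{4/3 + o(1)}$ and $f_3(t) = t^{3/2 + o(1)}$. The exponent comes from a random $d$-regular graph on about $d^r$ vertices. Its balls of radius $r$ cover a constant fraction of the vertex set, and it has too few edges to contain a $K_t$-minor as long as $d^{r+1}$ is small compared with $t^2$.

The main step towards the upper bound is the following local separator theorem, in which we ask for small balls instead of small components.

\begin{theorem} \label{thm:balls}
	There exists $C > 0$ such that the following holds for all integers $r \ge 1$ and $t \ge 3$ and all $0 < \eps \le 1/2$. Let $G$ be a $K_t$-minor-free graph and let $A \subseteq V(G)$. Then there is a set $X \subseteq V(G)$ of size at most $\eps |A|$ such that every ball of radius $r$ in $G - X$ contains at most
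	\[
		L = \left( \frac{r \log t}{\eps} \right)^C t^{2r/(r+1)}
	\]
	vertices of $A$.
\end{theorem}

Neither proof uses the graph minor structure theorem.

\subsection{Applications}

The bound obtained in \cite{HOQRS} for graphs on surfaces is linear in the genus. Theorem \ref{thm:main} shows that for every fixed $r$ the truth is polynomially smaller.

\begin{corollary} \label{cor:genus}
	For all $r \ge 1$ and sufficiently large $g$, the maximum of $\scol_r(G)$ over graphs $G$ of Euler genus at most $g$ is $r \, g^{r/(r+1)}$, up to a factor of $(\log g)^{O(1)}$.
\end{corollary}
\begin{proof}
	By Euler's formula, $K_t$ has Euler genus at least $(t-3)(t-4)/6$. Hence $G$ is $K_t$-minor-free for some $t = O(\sqrt{g})$, and Theorem \ref{thm:main} gives the upper bound. The lower bound is Lemma \ref{lemma:lower} below.
\end{proof}

The \emph{weak $r$-colouring number} $\wcol_r(G)$ is defined in the same way as the strong one, except that the internal vertices of the path only have to come after $u$. In $K_t$-minor-free graphs it can be as large as $\binom{r+t-2}{r}$ \cite{Grohe}. Up to a logarithm of the number of vertices, however, it has the same exponent in $t$ as $\scol_r$.

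\begin{corollary}
	If $G$ is a $K_t$-minor-free graph with $n \ge 2$ vertices, where $t \ge 3$, then
	\[
		\wcol_r(G) \le (2r \log t)^{O(1)} \, t^{2r/(r+1)} \log n.
	\]
\end{corollary}
\begin{proof}
	Let $X_0 = V(G)$, and let $X_{i+1}$ be the set given by Theorem \ref{thm:balls} for $A = X_i$ and $\eps = 1/2$. At most $1 + \log_2 n$ of these sets are non-empty. Define the index of a vertex as the largest $i$ such that it belongs to $X_i$, and list the vertices by non-increasing index. If $u$ has index $i$ and is weakly $r$-reachable from $v$, then the corresponding path avoids $X_{i+1}$. For given $v$ and $i$ there are at most $L$ such vertices $u$.
\end{proof}

\section{Preliminaries}

All graphs are finite and simple, and all implicit constants are absolute. An \emph{$r$-ball} is the set of vertices at distance at most $r$ from some vertex. A minor $H$ of $G$ is represented by disjoint connected \emph{branch sets} in $G$, one for each vertex of $H$. It is \emph{rooted in} $A \subseteq V(G)$ if every branch set contains a vertex of $A$. We use two well-known results on $K_t$-minor-free graphs.

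\begin{theorem}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason}] \label{thm:KT}
	For every $t \ge 3$ there is an integer $\xi = O(t \sqrt{\log t})$ such that every $K_t$-minor-free graph has average degree less than $\xi$.
\end{theorem}

\begin{theorem}[Plotkin, Rao, and Smith \cite{PRS}] \label{thm:PRS}
	Every $K_t$-minor-free graph with $n \ge 2$ vertices has a set of $O(t \sqrt{n \log n})$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{theorem}

A graph $\Gamma$ with $m$ vertices is a \emph{$\gamma$-expander} if its maximum degree is at most $4$ and at least $\gamma |S|$ edges leave every set $S$ of at most $m/2$ vertices. Balls in such a graph grow exponentially until they cover half of it, so its diameter is $O(\gamma^{-1} \log m)$. By a result of Bollob\'as \cite{Bollobas} on random regular graphs, there is a constant $0 < \phi \le 1$ such that $4$-regular $\phi$-expanders exist on every sufficiently large number of vertices. We fix this $\phi$ throughout. The following lemma is standard.

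\begin{lemma} \label{lemma:prune}
	Let $\Gamma$ be a $\gamma$-expander on a set $V$ of $m$ vertices, where $0 < \gamma \le 1$, and let $Z \subseteq V$ have size at most $\gamma m / 100$. Then there is $U \subseteq V \setminus Z$ such that $|V \setminus U| \le 17|Z|/\gamma$ and $\Gamma[U]$ is a $(\gamma/4)$-expander.
\end{lemma}
\begin{proof}
	Start with $U = V \setminus Z$ and $W = \emptyset$. While there is $S \subseteq U$ with $|S| \le |U|/2$ and $e(S, U \setminus S) < \gamma |S|/4$, move $S$ from $U$ to $W$. We always have $e(W, U) \le \gamma |W|/4$. If $|W| \le 2m/3$ then
	\[
		\gamma |W|/2 \le e(W, V \setminus W) \le 4|Z| + \gamma |W|/4,
	\]
	so in fact $|W| \le 16|Z|/\gamma \le m/6$. As one step adds at most $m/2$ vertices to $W$, this bound holds throughout the process.
\end{proof}

\subsection{Robust graphs}

We call a graph $F$ \emph{$K$-robust} if for every $Y \subseteq V(F)$ there is a (possibly empty) set $U \subseteq V(F) \setminus Y$ such that $|V(F) \setminus U| \le K|Y|$ and every two vertices of $U$ are at distance at most $K$ in $F - Y$. The next lemma says that a robust graph can be used to collect the edges of a second graph into one dense minor. The second graph need not expand at all; it could be a disjoint union of cliques.

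We remove branch sets one at a time while keeping most of the graph within small distance, as in Plotkin, Rao, and Smith \cite{PRS}. We make them adjacent by hitting large neighbourhoods with random sets, as in Krivelevich and Sudakov \cite{KS}. Krivelevich and Nenadov \cite{KN} combined these two techniques in edge expanders.

\begin{lemma} \label{lemma:link}
	Let $K \ge 144$ and $D \ge K^8$. Let $F$ and $H$ be graphs on the same set $V$ of $n$ vertices. Suppose that $F$ is $K$-robust, and that $H$ has maximum degree at most $D$ and at least $nD/K$ edges. Then $F \cup H$ has a minor with average degree at least $\sqrt{nD} / (6K^7)$.
\end{lemma}
\begin{proof}
	Let $\rho = \sqrt{nD}$. From $e(H) \le n^2$ we get $D \le Kn$, and thus $K^7 \le \rho \le n \sqrt{K}$. Set
	\[
		\nu = \lceil \rho / K^2 \rceil, \qquad s = \lceil K^2 n / \rho \rceil, \qquad q = \lceil \rho / K^7 \rceil, \qquad \mu = 6Kq\nu / n.
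	\]
	Each rounding costs a factor of at most $2$. Note that $\nu \le n/(6K)$, $s \nu \ge n$ and $\mu \ge 6D/K^8 \ge 1$.

	We construct disjoint sets $T_1, \ldots, T_q, T_1', \ldots, T_q'$, in this order, each connected in $F$ and of size at most $sK$. Before each step, let $Y$ be the union of the sets found so far and let $U$ be the set given by robustness. Then
	\begin{equation} \label{eq:lost}
		|V \setminus U| \le K \cdot 2qsK \le 8n / K^3 \le n / (6K).
	\end{equation}
	Any non-empty set of at most $s$ vertices of $U$ is contained in a connected subset of $F - Y$ of size at most $sK$. It therefore suffices to specify at most $s$ vertices of $U$ in each step.

	Together with $T_a$ we choose a set $N_a$ of exactly $\nu$ vertices, each having an $H$-neighbour in $T_a$. Let $W$ consist of the vertices which lie in at least $\mu$ of the sets $N_1, \ldots, N_{a-1}$, so that $|W| \le q\nu/\mu = n/(6K)$. Start with $N_a = \emptyset$. As long as $|N_a| < \nu$, the set $(V \setminus U) \cup W \cup N_a$ has at most $n/(2K)$ vertices, and at least $nD/(2K)$ edges of $H$ avoid it. Hence some $u \in U$ has at least $D/K$ neighbours in $H$ outside $W \cup N_a$. Select $u$ for $T_a$ and add these neighbours to $N_a$, stopping when $|N_a| = \nu$. We select at most $\lceil \nu K / D \rceil \le s$ vertices. In the end, every vertex lies in at most $\lceil \mu \rceil \le 2\mu$ of the sets $N_a$.

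	Now consider the step in which we choose $T_b'$. By \eqref{eq:lost},
	\[
		\sum_{a = 1}^q |N_a \setminus U| \le 2\mu \cdot 8n/K^3 \le q\nu/4,
	\]
	so at least $q/2$ of the sets $N_a$ have at least $\nu/2$ vertices in $U$. Pick $s$ vertices of $U$ independently and uniformly at random. They miss any given one of these sets with probability at most $e^{-s\nu/(2n)} \le e^{-1/2} < 2/3$. We can thus choose $T_b'$ so that it intersects at least $q/6$ of the sets $N_a$, and it is then adjacent in $H$ to the corresponding sets $T_a$. This gives a minor with $2q$ vertices and at least $q^2/6$ edges.
\end{proof}

\section{Proof of Theorem \ref{thm:balls}}

We show that a smallest set $A$ for which the theorem fails lies almost entirely in a robust subgraph $F$, and then apply Lemma \ref{lemma:link}. The graph $H$ comes from the following lemma, which is where the exponent $2r/(r+1)$ originates.

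\begin{lemma} \label{lemma:rooted}
	There exists $c > 0$ such that the following holds for all integers $r \ge 1$ and $d \ge 288 r^2$ and all real $k > 0$. Let $G$ be a graph and let $A \subseteq V(G)$. Suppose that for every set $X$ of at most $k$ vertices, some $r$-ball in $G - X$ contains more than $d^r$ vertices of $A$. Then $G$ has a minor rooted in $A$ with maximum degree at most $12rd$ and at least $c k d / r^7$ edges.
\end{lemma}

A tree of depth $r$ with $d^r$ leaves has a vertex with at least $d$ children, so one expects each large ball to contribute about $d$ edges. The difficulty is that the trees for different balls overlap, and the edges they contribute have to join distinct pairs of branch sets. We achieve this by letting the vertices of $A$ grow their branch sets independently at random.

\begin{proof}
	We refer to the vertices of $A$ as \emph{terminals}. Let $i \ge 1$ be the smallest integer for which it is impossible to delete at most $ik/r$ vertices so that, for all $j \le i$, every $j$-ball contains at most $d^j$ terminals. By assumption, $i \le r$. Delete a set which witnesses that this is possible for $i - 1$ (the empty set if $i = 1$), and continue to write $G$ and $A$ for what remains. Then:
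	\begin{enumerate}[(a)]
		\item \label{p:small} for $0 \le j < i$, every $j$-ball in $G$ contains at most $d^j$ terminals, and
		\item \label{p:large} if $|X| \le k/r$ then some $i$-ball in $G - X$ contains more than $d^i$ terminals.
	\end{enumerate}

	\paragraph{Fans.} A \emph{fan} is a collection of $d^i$ paths, not necessarily disjoint, of lengths between $1$ and $i$, which start at a common \emph{centre} and end at distinct terminals. We choose fans one by one, each avoiding the set $X$ of vertices which lie on at least $d^i$ paths of the previous fans. After $s$ fans we have $|X| \le (r+1)s$, so by \ref{p:large} we can continue until $s \ge k/(2r^2)$. The $s$ centres are distinct, and every vertex lies on at most $2d^i$ of the chosen paths.

	\paragraph{Random trees.} Let $w$ be a terminal for which the set $\mathcal{P}_w$ of chosen paths ending at $w$ is non-empty. For $0 \le j < i$, let $g_w(x,j)$ be the number of paths in $\mathcal{P}_w$ on which $x$ appears exactly $j$ steps before the end and is not the first vertex. Call $(x,j)$ a \emph{node} if $g_w(x,j) > 0$. We define a random tree $T_w$, rooted at $(w,0)$, whose vertices are the nodes and the paths of $\mathcal{P}_w$:
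	\begin{itemize}
		\item a path of length $j + 1$ with second vertex $x$ is a child of $(x,j)$;
		\item each node $(x,j)$ with $j \ge 1$ picks, independently and uniformly, one of the paths counted by $g_w(x,j)$, and becomes a child of $(y, j-1)$, where $y$ is the vertex following $x$ on this path.
	\end{itemize}
	Let $n_w(x,j)$ be the number of paths which are descendants of $(x,j)$. The parent of a node is independent of its set of descendants, so downward induction on $j$ gives $\mathbb{E}[n_w(x,j)] = g_w(x,j)$. The \emph{route} of a path $P \in \mathcal{P}_w$ is the walk in $G$ which starts at the first vertex of $P$ and follows the ancestors of $P$ to $w$. It has at most $r + 1$ vertices.

	Let $\eta = 1/(36r^2)$ and assign to the vertices of $T_w$ the values
	\[
		p(x,j) = \eta \left( d^{-j} + n_w(x,j) \, d^{-i} \right) \qquad \text{and} \qquad p(P) = \eta \, d^{1-i}.
	\]
	These do not increase as we move away from the root, and they are at most $3\eta < 1$. Declare the root \emph{open} with probability $p(w,0)$, and independently declare each child $\sigma$ of an open vertex $\tau$ open with probability $p(\sigma)/p(\tau)$. Given $T_w$, each vertex $\sigma$ is then open with probability $p(\sigma)$. All of this is done independently for different terminals.

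	We say that $w$ \emph{claims} a vertex $x$ of $G$ if some node $(x,j)$ of $T_w$ is open. If $(x,j)$ is a node of $T_w$ then $w$ lies in the $j$-ball around $x$. By \ref{p:small}, for every $x$ we have
	\begin{equation} \label{eq:claims}
		\sum_w \Pr[w \text{ claims } x] \le \eta \Big( i + d^{-i} \sum_{w, j} g_w(x,j) \Big) \le \eta (r + 2) \le 3r\eta.
	\end{equation}

	Call an open path $P \in \mathcal{P}_w$ \emph{good} if
	\begin{enumerate}[(i)]
		\item \label{g:clean} no terminal other than $w$ claims a vertex of its route,
		\item \label{g:terminal} fewer than $6rd$ other paths of $\mathcal{P}_w$ are open, and
		\item \label{g:fan} fewer than $6rd$ other paths of its fan are open.
	\end{enumerate}
	Condition on $T_w$ and on $P$ being open; this does not affect the other terminals. By \eqref{eq:claims}, condition \ref{g:clean} fails with probability at most $(r+1) \cdot 3r\eta \le 1/6$. If $P' \in \mathcal{P}_w \setminus \{P\}$ and $\tau$ is the lowest common ancestor of $P$ and $P'$, then $P'$ is open with probability $p(P')/p(\tau) \le d / n_w(\tau)$. There are at most $n_w(\tau)$ such paths for each $\tau$ and at most $r$ choices of $\tau$. The expected number of open paths in \ref{g:terminal} is therefore at most $rd$. The paths in \ref{g:fan} end at other terminals, so the expected number of open ones is at most $d^i \cdot \eta d^{1-i} \le rd$. By Markov's inequality, each of \ref{g:terminal} and \ref{g:fan} fails with probability at most $1/6$.

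	It follows that the expected number of good paths is at least $s d^i \cdot \eta d^{1-i}/2 = \eta s d/2$. Fix an outcome with at least this many.

	\paragraph{The minor.} Discard all fans with fewer than $\eta d/4$ good paths. At least $\eta s d/4$ good paths remain. For each terminal $w$ at which one of them ends, let $C_w$ be the set of vertices appearing in the ancestors of the remaining good paths in $T_w$. The set $C_w$ is connected and contains $w$. Its vertices are claimed by $w$ and, by \ref{g:clean}, by no other terminal, so these sets are disjoint. Every remaining fan has at least $\eta d/4 \ge 2$ good paths, and they end at different terminals. By \ref{g:clean} its centre is not claimed at all, and so it lies in no $C_w$.

	Consider the bipartite graph $B$ between the remaining centres and the sets $C_w$, with an edge for each remaining good path. Each of its edges is realised in $G$ by the first edge of the route. By \ref{g:terminal} and \ref{g:fan}, $B$ has maximum degree at most $6rd$, so by K\H{o}nig's edge colouring theorem it has a matching of size at least $\eta s/(24r)$. Contract this matching and delete the unmatched centres. The result is a minor rooted in $A$ with maximum degree at most $12rd$. Each matched centre contributes at least $\eta d/4 - 1 \ge \eta d/8$ edges, and each edge arises at most twice. The number of edges is thus at least $\eta^2 s d/(384r) = \Omega(kd/r^7)$.
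\end{proof}

In the proof of Theorem \ref{thm:balls} we let the permitted fraction of deleted vertices increase slowly with $|A|$. This device, familiar from the work of Koml\'os and Szemer\'edi \cite{KSz}, keeps $|A|$ out of the final bound.

\begin{proof}[Proof of Theorem \ref{thm:balls}]
	Let $C$ be sufficiently large; no implicit constant below depends on it. Say that $X$ \emph{scatters} $A$ if every $r$-ball in $G - X$ contains at most $L$ vertices of $A$. Let $\psi(x) = 1 - 1/\log(3x)$ for $x \ge 1$. We prove that every non-empty set $A$ is scattered by a set of size at most $\eps |A| \psi(|A|)$. Suppose that $A$ is a counterexample of the smallest size $m$. Then $m > L \ge \max\{2^C, t\}$. Set
	\[
		\lambda = \frac{r \log m}{\eps}, \qquad \beta = \frac{\phi \eps}{100}, \qquad \delta = \frac{\eps \beta}{2 \log^2 (3m)}, \qquad \ell = \left\lceil \frac{4r \log m}{\delta} \right\rceil, \qquad \kappa = \left\lceil \frac{6\ell}{\delta} \right\rceil,
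	\]
	and note that $\ell, \kappa \le \lambda^{O(1)}$.

	\paragraph{Most of $A$ stays in one ball.} We first show the following:
	\begin{equation} \label{eq:giant}
		\text{if } |Z| \le \delta m \text{ then some $\ell$-ball in } G - Z \text{ contains at least } (1-\beta)m \text{ vertices of } A.
	\end{equation}
	Suppose this fails for some $Z$. We split $A \setminus Z$ by the usual ball growing procedure (see \cite{Awerbuch}), measuring distances in $G - Z$. Pick an unprocessed vertex $a \in A \setminus Z$, and let $m_j$ be the number of unprocessed vertices of $A \setminus Z$ within distance $2rj$ of $a$. There is $0 \le j \le 2\log m/\delta$ with $m_{j+1} \le (1+\delta) m_j$. Form a cluster from the $m_j$ vertices, discard the other $m_{j+1} - m_j$, mark all of them as processed, and repeat. In total we discard at most $\delta m$ vertices, and different clusters are at distance more than $2r$.

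	Each cluster lies in an $\ell$-ball, and so has fewer than $(1-\beta)m$ vertices. Take the union of $Z$, the discarded vertices, and the scattering sets for the clusters which exist by the minimality of $m$. After deleting this union, every $r$-ball meets at most one cluster. The union therefore scatters $A$. Its size is at most
	\[
		2\delta m + \eps m \, \psi((1-\beta)m) \le \eps m \, \psi(m),
	\]
	since $\psi(m) - \psi((1-\beta)m) \ge \beta/\log^2(3m)$. This contradiction proves \eqref{eq:giant}.

	\paragraph{A robust subgraph.} Let $\Gamma$ be an auxiliary $4$-regular $\phi$-expander on the vertex set $A$. Choose a maximal family of paths in $G$ of length at most $2\ell$, joining the ends of distinct edges of $\Gamma$, such that every vertex lies on at most $\kappa$ of them. The set $Z$ of vertices lying on exactly $\kappa$ paths has size at most $2m(2\ell+1)/\kappa \le \delta m$. By \eqref{eq:giant}, there is a set $A_0 \subseteq A \setminus Z$ of size at least $(1-\beta)m$ whose vertices are at pairwise distance at most $2\ell$ in $G - Z$. By maximality, every edge of $\Gamma[A_0]$ has a path in the family. Lemma \ref{lemma:prune} gives $A_1 \subseteq A_0$ such that $|A \setminus A_1| \le \eps m/4$ and $\Gamma[A_1]$ is a $(\phi/4)$-expander.

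	Let $F$ be the union of the paths corresponding to the edges of $\Gamma[A_1]$, and let $n = |V(F)|$. Then $A_1 \subseteq V(F)$ and $m/2 \le n \le 6\ell m$. We claim that $F$ is $O(\kappa \ell \log m)$-robust. Given $Y \subseteq V(F)$, let $Z'$ be the set of ends of those paths of $F$ which meet $Y$, so that $|Z'| \le 2\kappa|Y|$. If $|Z'| > \phi|A_1|/400$ then $n = O(\kappa \ell |Y|)$ and we take $U = \emptyset$. Otherwise Lemma \ref{lemma:prune} gives $A_2 \subseteq A_1 \setminus Z'$ such that $|A_1 \setminus A_2| = O(\kappa|Y|)$ and $\Gamma[A_2]$ has diameter $O(\log m)$. Let $U$ consist of the vertices on the paths corresponding to the edges of $\Gamma[A_2]$. These paths avoid $Y$, their union has diameter $O(\ell \log m)$, and they cover all but $O(\kappa \ell |Y|)$ vertices of $F$. This proves the claim.

	We can thus fix $K \le \lambda^{O(1)}$ such that $F$ is $K$-robust, $K \ge 288r^2$ and $K \ge 288 \ell r^8/(c\eps)$, where $c$ is the constant from Lemma \ref{lemma:rooted}.

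	\paragraph{A dense minor.} Let $d = \lfloor L^{1/r} \rfloor$. We show that, for an absolute constant $C_0$,
	\begin{equation} \label{eq:md}
		md \le \lambda^{C_0} t^2.
	\end{equation}
	If $d < K^8$, let $Y$ be the set given by Theorem \ref{thm:PRS} for $F$. Robustness implies $n/3 \le K|Y|$. Hence $n = O(K^2 t^2 \log n)$, and \eqref{eq:md} follows.

	Suppose now that $d \ge K^8$. No set $X$ of size at most $\eps m/4$ scatters $A_1$, as otherwise $X \cup (A \setminus A_1)$ would scatter $A$ and have size at most $\eps m/2 \le \eps m \psi(m)$. We can therefore apply Lemma \ref{lemma:rooted} to $A_1$ with $k = \eps m/4$. We obtain a minor $H_0$ rooted in $A_1$, with maximum degree at most $D = 12rd$ and with at least $c \eps m d/(4r^7) \ge nD/K$ edges.

	Every branch set of $H_0$ meets $V(F)$, so it can be partitioned into connected parts, each containing exactly one vertex of $F$. Contract each part to that vertex. For every edge of $H_0$ keep one edge of $G$ between the two branch sets. After the contraction these edges form a graph $H$ on $V(F)$ with $e(H) = e(H_0)$ and maximum degree at most $D$. No two vertices of $F$ have been identified, so $F \cup H$ is a minor of $G$. Lemma \ref{lemma:link} and Theorem \ref{thm:KT} now give $nD = O(K^{14} t^2 \log t)$. As $t \le m$, this implies \eqref{eq:md}.

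	To finish, write $\Lambda = r \log t/\eps \ge 2$, and note that $\log L \le (C+2)\Lambda$. We have $d \ge L^{1/r}/2$ and $m > L$, and the function $x/(\log x)^{C_0}$ is increasing for $x \ge L$. Thus \eqref{eq:md} yields
	\[
		\Lambda^C t^2 \le L^{1 + 1/r} \le 2 \left( \frac{r \log L}{\eps} \right)^{C_0} t^2 \le 2 \left( (C+2) \Lambda^2 \right)^{C_0} t^2,
	\]
	which is false for sufficiently large $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The upper bound}

Simply iterating Theorem \ref{thm:balls} gives an order in which the number of reachable vertices depends on $\log |V(G)|$. To avoid this we need a version of the theorem which also counts the deleted vertices at the boundary of a ball. For $v \notin X$, let $R(v,X)$ be the set of vertices $u$ for which there is a path of length at most $r$ from $v$ to $u$ with no vertex other than $u$ in $X$.

\begin{lemma} \label{lemma:boundary}
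	For all $r \ge 1$ and $t \ge 3$ there is an integer $M \le (2r \log t)^{O(1)} t^{2r/(r+1)}$ with the following property. For every $K_t$-minor-free graph $G$ and every $A \subseteq V(G)$, there is a set $X$ of size at most $|A|/(16r)$ such that $|R(v,X) \cap A| \le M$ for all $v \notin X$.
\end{lemma}
\begin{proof}
	Let $\eps = 1/(48r)$, let $L$ and $\xi$ be given by Theorems \ref{thm:balls} and \ref{thm:KT}, and set $s = \lceil \log (r\xi) \rceil + 1$. Starting with $A_0 = A$, let $X_j$ be the set given by Theorem \ref{thm:balls} for $A_j$, and let $A_{j+1} = A_j \cap X_j$. Then $|X_j| \le \eps^{j+1}|A|$ and $|A_s| \le \eps|A|/(r\xi)$.

	We deal with $A_s$ by a density argument similar to the closure lemma of \cite{Drange}. Take a maximal family of disjoint connected sets in $G - A_s$, each with at most $r\xi$ vertices and at least $\xi$ neighbours in $A_s$. It has at most $|A_s|$ members, since otherwise $|A_s|$ of them together with $A_s$ would give a minor with average degree at least $\xi$. The union $Z$ of this family thus has at most $\eps|A|$ vertices. Let $X = Z \cup X_0 \cup \ldots \cup X_{s-1}$. Then $A_s \subseteq X$ and $|X| \le 3\eps|A| = |A|/(16r)$.

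	Consider $v \notin X$. For $j < s$, the vertices of $R(v,X) \cap (A_j \setminus A_{j+1})$ lie in the $r$-ball around $v$ in $G - X_j$, so there are at most $L$ of them. If $R(v,X)$ contained $\xi$ vertices of $A_s$, then the union of the corresponding paths without their last vertices could be added to our family. We can therefore take $M = \lceil sL \rceil + \xi$.
\end{proof}

The set $X$ need not be contained in $A$, and it does not depend monotonically on $A$. We therefore build the order by a greedy procedure, and use Lemma \ref{lemma:boundary} only to bound the number of its steps. The weights we use are in the spirit of the covering algorithm of Bar-Yehuda and Even \cite{BE}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
	If $r > \log t$ then $t^2 \le e^2 t^{2r/(r+1)}$, and the bound follows from \eqref{eq:quadratic}. For $r \le \log t$ it suffices to show that every $K_t$-minor-free graph $G$ satisfies $\scol_r(G) \le 2M$, with $M$ as in Lemma \ref{lemma:boundary}.

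	Every vertex $x$ has an integer \emph{level} and weights $\omega_0(x), \omega_1(x), \ldots$, all initially zero. Let $Y_i$ denote the current set of vertices of level at least $i$. As long as there is a vertex $v$, of level $i$ say, with
	\begin{equation} \label{eq:violation}
		|R(v, Y_{i+1}) \cap Y_i| > 2M,
	\end{equation}
	we perform the following \emph{step of type $i$}. Choose $2M$ vertices other than $v$ in this intersection, and for each of them a path from $v$ as in the definition of $R(v, Y_{i+1})$. For each path, increase $\omega_i$ by $1/(2M)$ on all its vertices except the last. Then raise to level $i+1$ every vertex $x \notin Y_{i+1}$ with $\omega_i(x) \ge 1$.

	Levels never decrease, and each step raises the level of $v$. A step of type $i$ adds total weight at most $r$. It adds at most $1$ to any single vertex, and only to vertices outside $Y_{i+1}$, which have $\omega_i < 1$. Hence $\omega_i(x) < 2$ at all times.

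	Fix any moment between two steps, and let $N_i$ be the number of steps of type $i$ performed so far. Let $X$ be the set given by Lemma \ref{lemma:boundary} for the current set $Y_i$. Each of the $N_i$ steps added at least $1/2$ to the total $\omega_i$-weight of $X$. This is clear if its vertex $v$ belongs to $X$. Otherwise, the $2M$ paths end at distinct vertices which are still in $Y_i$, and at most $M$ of these belong to $R(v,X)$. So at least $M$ of the paths meet $X$ before their last vertex. It follows that $N_i \le 4|X| \le |Y_i|/(4r)$. Every vertex of level exactly $i+1$ has $\omega_i \ge 1$, and therefore
	\[
		|Y_{i+1}| - |Y_{i+2}| \le r N_i \le |Y_i|/4
	\]
	for all $i \ge 0$. Since $Y_i$ is empty for large $i$, downward induction gives $|Y_{i+1}| \le |Y_i|/2$ for all $i$. No level ever exceeds $\log_2 |V(G)|$, so the procedure terminates.

	List the vertices by non-increasing final level. If $v$ has level $i$, then all vertices before $v$ are in $Y_i$ and no vertex after $v$ is in $Y_{i+1}$. Every vertex which is strongly $r$-reachable from $v$ thus belongs to $R(v, Y_{i+1}) \cap Y_i$. As \eqref{eq:violation} no longer holds, there are at most $2M$ such vertices.
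\end{proof}

\subsection{The lower bound}

For large $t$, graphs of Euler genus at most $t^2/10$ are $K_t$-minor-free. The lower bound in Theorem \ref{thm:main} is therefore a consequence of the following lemma.

\begin{lemma} \label{lemma:lower}
	There exists $g_0$ such that for all integers $g \ge g_0$ and $r \ge 1$, some graph $G$ of Euler genus at most $g$ satisfies $\scol_r(G) = \Omega(r \, g^{r/(r+1)} / \log g)$.
\end{lemma}
\begin{proof}
	Let $C_1$ be a sufficiently large constant.

	\paragraph{Small radius $r \le 2C_1 \log g$.} We find a graph with at most $g$ edges, and hence of Euler genus at most $g$, with $\scol_r(G) = \Omega(g^{r/(r+1)})$. For $r = 1$ take a clique, so assume $r \ge 2$. Cook, Goldstein, and Johnson \cite{CGJ} proved that there is a constant $\alpha \ge 1$ such that, for $d \le n^{2/3}$, with high probability all non-trivial eigenvalues of a random $d$-regular graph on $n$ vertices are at most $\alpha \sqrt{d}$ in absolute value. Let $G$ be such a graph with $d = \lceil 1600 \alpha^2 n^{1/r} \rceil$, where $n = \Theta(g^{r/(r+1)})$ is a multiple of $6$ chosen so that $nd/2 \le g$. The expander mixing lemma (see \cite[Chapter 9]{AS}) states that
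	\[
		\big| e(S,T) - d|S||T|/n \big| \le \alpha \sqrt{d|S||T|}
	\]
	for all vertex sets $S$ and $T$, where $e(S,T)$ counts ordered pairs. This has two consequences:
	\begin{enumerate}[(a)]
		\item \label{m:degree} if $|T| \ge n/4$, then at most $16\alpha^2 n/d \le n/100$ vertices have fewer than $d/8$ neighbours in $T$;
		\item \label{m:expand} if every vertex of $S$ has at least $d/8$ neighbours in $T$, then either $|T| \ge n/16$ or $|T| \ge d|S|/(256\alpha^2) \ge n^{1/r}|S|$.
	\end{enumerate}

	Given an order, let $V_1, V_2, V_3$ be its first, second and last third. Delete from $V_3$ the at most $n/100$ vertices with fewer than $d/8$ neighbours in $V_1$. Then repeatedly delete a vertex with fewer than $d/8$ neighbours in what is left of $V_3$. If the second stage lasted for $\lfloor n/100 \rfloor + 1$ steps, the set left at that moment would contradict \ref{m:degree}. We thus end with a set $W \subseteq V_3$ of size at least $n/4$, each of whose vertices has at least $d/8$ neighbours in both $W$ and $V_1$. By \ref{m:degree}, some $v \in V_2$ has at least $d/8$ neighbours in $W$.

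	Let $S_0 = \{v\}$. For $1 \le j < r$ let $S_j$ be the set of vertices in $W$ with a neighbour in $S_{j-1}$, and let $S_r$ be the set of vertices in $V_1$ with a neighbour in $S_{r-1}$. By \ref{m:expand} we have $|S_j| \ge \min\{n/16, n^{j/r}\}$. So $|S_r| \ge n/16$, and every vertex of $S_r$ is strongly $r$-reachable from $v$.

	\paragraph{Large radius $r > 2C_1 \log g$.} Let $b = \lfloor r/(C_1 \log g) \rfloor$, and let $\Gamma$ be a $4$-regular $\phi$-expander on $N = g - 1$ vertices. Replace each vertex of $\Gamma$ by a $b \times b$ grid, whose four sides correspond to the four incident edges. Replace each edge by an order-preserving matching between the two corresponding sides. The resulting graph $G$ can be drawn on $N$ discs joined by $2N$ bands, so its Euler genus is at most $N + 1 = g$.

	Call a subgraph of $G$ \emph{large} if it has more than half of the vertices and diameter at most $r/2$. We claim that every set $X$ of at most $\phi N b/1000$ vertices is avoided by a large subgraph. At most $\phi N/100$ grids contain $b/10$ or more vertices of $X$. By Lemma \ref{lemma:prune}, among the other grids there are at least $0.8N$ which induce a subgraph of $\Gamma$ of diameter $O(\log g)$. In each of these grids, the rows and columns avoiding $X$ form a subgraph with at least $0.9b^2$ vertices and diameter at most $3b$, which contains more than half of each side. The subgraphs in adjacent grids are therefore joined by an edge. Their union has more than $Nb^2/2$ vertices and diameter $O(b \log g)$, which is at most $r/2$ by the choice of $C_1$.

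	We conclude with the bramble argument of \cite{brambles}. Given an order, choose a large subgraph $B$ whose first vertex $v$ is as late as possible, and let $X$ be the set of vertices strongly $r$-reachable from $v$. Suppose that a large subgraph $B'$ avoids $X$. Then $B'$ meets $B$, does not contain $v$, and contains a vertex before $v$. Follow a shortest path in $B$ from $v$ to a common vertex, and then a shortest path in $B'$ to the nearest vertex $u \prec v$. This shows that $u \in X$, a contradiction. Hence $|X| > \phi N b/1000 = \Omega(rg/\log g)$.
\end{proof}

\section{Concluding remarks}

We determined the largest strong $r$-colouring number of a $K_t$-minor-free graph, and of a graph of Euler genus $g$, up to polylogarithmic factors. We made no attempt to optimise the constant $C$ in Theorem \ref{thm:main}.

Some logarithmic factor in the upper bound is necessary. Krivelevich and Nenadov \cite{KN}, using calculations of Fountoulakis, K\"uhn, and Osthus \cite{FKO}, showed that with high probability the largest complete minor in a random $d$-regular graph on $n$ vertices has order $O(\sqrt{nd/\log d})$. Using this instead of the number of edges in the first case of Lemma \ref{lemma:lower} gives $f_r(t) = \Omega((t^2 \log t / r)^{r/(r+1)})$ for $r \ge 2$. At $r = 1$ the same expression agrees with the theorem of Kostochka and Thomason, which leads to the following question.

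\begin{question}
	Is $f_r(t)$ of order $(t^2 \log t)^{r/(r+1)}$ for every fixed $r$?
\end{question}

At the other end of the range, for $r \ge \log t$, the lower bound in Theorem \ref{thm:main} and the upper bound \eqref{eq:quadratic} differ by a factor of order $\log t$. In our construction this factor is the diameter of the expander, and we do not know whether it can be avoided.

Finally, the argument behind \eqref{eq:quadratic} was originally used by Andreae \cite{Andreae} to show that $O(t^2)$ cops catch a robber in any connected $K_t$-minor-free graph. It would be interesting to know whether that bound can also be improved by a power of $t$. Our proof does not apply there, since the game imposes no bound on the radius.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\newblock {\em The probabilistic method}.
\newblock John Wiley \& Sons, 4th edition, 2016.

\bibitem{Andreae}
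T.~Andreae.
\newblock On a pursuit game played on graphs for which a minor is excluded.
\newblock {\em Journal of Combinatorial Theory, Series B}, 41(1):37--47, 1986.

\bibitem{Awerbuch}
B.~Awerbuch.
\newblock Complexity of network synchronization.
\newblock {\em Journal of the ACM}, 32(4):804--823, 1985.

\bibitem{BE}
R.~Bar-Yehuda and S.~Even.
\newblock A linear-time approximation algorithm for the weighted vertex cover problem.
\newblock {\em Journal of Algorithms}, 2(2):198--203, 1981.

\bibitem{Bollobas}
B.~Bollob\'as.
\newblock The isoperimetric number of random regular graphs.
\newblock {\em European Journal of Combinatorics}, 9(3):241--244, 1988.

\bibitem{brambles}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, and P.~Micek.
\newblock Shallow brambles.
\newblock {\em Discrete Mathematics \& Theoretical Computer Science}, 27(3), 2025.

\bibitem{CS}
G.~Chen and R.~H. Schelp.
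\newblock Graphs with linearly bounded Ramsey numbers.
\newblock {\em Journal of Combinatorial Theory, Series B}, 57(1):138--149, 1993.

\bibitem{CGJ}
N.~Cook, L.~Goldstein, and T.~Johnson.
\newblock Size biased couplings and the spectral gap for random regular graphs.
\newblock {\em The Annals of Probability}, 46(1):72--125, 2018.

\bibitem{Drange}
P.~G. Drange et al.
\newblock Kernelization and sparseness: the case of dominating set.
\newblock In {\em 33rd Symposium on Theoretical Aspects of Computer Science (STACS)}, 2016.

\bibitem{FKO}
N.~Fountoulakis, D.~K\"uhn, and D.~Osthus.
\newblock The order of the largest complete minor in a random graph.
\newblock {\em Random Structures \& Algorithms}, 33(2):127--141, 2008.

\bibitem{Grohe}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos.
\newblock Coloring and covering nowhere dense graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 32(4):2467--2481, 2018.

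\bibitem{HOQRS}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
\newblock On the generalised colouring numbers of graphs that exclude a fixed minor.
\newblock {\em European Journal of Combinatorics}, 66:129--144, 2017.

\bibitem{KY}
H.~A. Kierstead and D.~Yang.
\newblock Orderings on graphs and game coloring number.
\newblock {\em Order}, 20(3):255--264, 2003.

\bibitem{KSz}
J.~Koml\'os and E.~Szemer\'edi.
\newblock Topological cliques in graphs II.
\newblock {\em Combinatorics, Probability and Computing}, 5(1):79--90, 1996.

\bibitem{Kostochka}
A.~V. Kostochka.
\newblock Lower bound of the Hadwiger number of graphs by their average degree.
\newblock {\em Combinatorica}, 4(4):307--316, 1984.

\bibitem{KN}
M.~Krivelevich and R.~Nenadov.
\newblock Complete minors in graphs without sparse cuts.
\newblock arXiv:1812.01961, 2018.

\bibitem{KS}
M.~Krivelevich and B.~Sudakov.
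\newblock Minors in expanding graphs.
\newblock {\em Geometric and Functional Analysis}, 19(1):294--331, 2009.

\bibitem{PRS}
S.~Plotkin, S.~Rao, and W.~D. Smith.
\newblock Shallow excluded minors and improved graph decompositions.
\newblock In {\em Proceedings of the Fifth Annual ACM-SIAM Symposium on Discrete Algorithms}, pages 462--470, 1994.

\bibitem{survey}
S.~Siebertz.
\newblock On the generalized coloring numbers.
\newblock arXiv:2501.08698, 2025.

\bibitem{shallow}
S.~Siebertz.
\newblock Strong coloring numbers and shallow minors.
\newblock arXiv:2612.20039, 2026.

\bibitem{Thomason}
A.~Thomason.
\newblock An extremal function for contractions of graphs.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical Society}, 95(2):261--265, 1984.

\bibitem{Zhu}
X.~Zhu.
\newblock Colouring graphs with bounded generalized colouring number.
\newblock {\em Discrete Mathematics}, 309(18):5562--5568, 2009.

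\end{thebibliography}

\end{document}
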